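\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Asymptotic formulas for the persistence probabilities of Potts chains
and voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $q>1$ we determine the asymptotics, with the constant in closed
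form, of the probability that a spin of the zero-temperature $q$-state Potts
chain does not change up to time $t$. We also prove that the exponent is the
same for all centered voter models of finite range on $\Z$, and that it
governs the tail of the occupation time.
\end{abstract}

\section{Introduction}

In the theory of coarsening one asks how much of a system has stayed unchanged
after a long time. The basic example is the Potts chain at zero temperature,
also called the voter model. Each site of $\Z$ starts with one of $q$ colors,
chosen independently and uniformly. At rate one it copies the color of a
randomly chosen nearest neighbor. The persistence probability $r_q(t)$ is the
probability that the origin keeps its color up to time $t$. For real $q>1$,
we mark the sites independently with probability $p=1/q$ and let $r_q(t)$ be
the conditional probability that a marked origin stays marked.

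It was observed numerically in \cite{DBG} that $r_q(t)$ decays like
$t^{-\theta}$. Derrida, Hakim and Pasquier \cite{DHP} found a Pfaffian formula
and derived from it the value
\begin{equation}\label{theta}
\theta=\theta(a)=\frac{a^2}{2}-\frac18,\qquad\text{where}\quad
\sqrt2\cos\frac{\pi a}{2}=\frac2q-1,\quad \frac12<a<\frac32 .
\end{equation}
Their derivation replaces the lattice kernel by its scaling limit, which is a
convolution kernel in logarithmic time. This limit is now well understood.
FitzGerald, Tribe and Zaboronski \cite{FTZ} proved the asymptotics of its
Fredholm Pfaffian, and Dornic and Conte \cite{DC} expressed it by a
Painlev\'e~VI function; see also \cite{PS}.

These results do not give the asymptotics of $r_q(t)$ itself. The times of
order one, where the scaling limit is not valid, contribute to the constant,
and we know of no earlier formula for it. Moreover, the Pfaffian structure is
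lost once a site may copy from farther away, so the exact solution does not
say whether (\ref{theta}) is universal.

We settle both questions. For the Ising chain, for instance, we obtain
\begin{equation}\label{ising}
\lim_{t\to\infty}t^{3/8}r_2(t)=\frac{2^{2/3}\,\Gamma(3/4)}{\sqrt\pi}
\exp\Big(\frac32\zeta'(-1)-\frac{7\zeta(3)}{8\pi^2}\Big)\approx0.770 .
\end{equation}

Our approach follows that of Basor and Ehrhardt \cite{BE} to symmetric
Toeplitz + Hankel determinants. They write the square of such a determinant as
a skewsymmetric Toeplitz determinant $\det T_{2N}(\mathbf a\sigma)$, where
$\sigma_n=\sgn n$. They remove $\sigma$ by means of the explicit inverse of
$T_{2N}(\sigma)$, show that the quotient by the ordinary determinant
$\det T_{2N}(\mathbf a)$ converges, and select the square root by analytic
continuation in the parameters. We carry out these steps for a kernel that is
only asymptotically a convolution.

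Section \ref{s2} collects the known results that we use. In Section \ref{s3}
we remove $\sigma$ and arrive at an identity
\[
P_+^2-P_-^2=m\det(I-\mu K_\ell),\qquad r_q(t)=q^2P_+^2 .
\]
Here and throughout,
\[
m=2p-1=\sqrt2\cos(\pi a/2),\qquad \mu=1-m^2=-\cos\pi a,\qquad
\ell=\log(1+2t).
\]
The contribution of the lattice is computed in Section \ref{s4}, and this
yields the asymptotics of the determinant for small $\mu$ in Section \ref{s5}.
At $q=2$ the symbol acquires a Fisher-Hartwig zero, and for $q>2$ the term we
want is the smaller one in the identity. Section \ref{s6} deals with both
difficulties by analytic continuation and contains the first main result,
Theorem \ref{main}. The second one, Theorem \ref{univ}, concerns voter models
of finite range and is proved in Section \ref{s7}.

\section{Known results for determinants and for coalescing walks}\label{s2}

Let $k(u)=1/(2\pi\cosh(u/2))$, with Fourier transform
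$\hat k(\xi)=1/\cosh\pi\xi$. Let $W_\ell$ be convolution by $k$ on
$L^2(0,\ell)$. It is selfadjoint and $0\le W_\ell\le I$. For
$0<\operatorname{Re}a<1$ the inverse Fourier transforms of
$\mu\hat k/(1-\mu\hat k)$ and $\log(1-\mu\hat k)$ are
\begin{equation}\label{rho}
\varrho(u)=\frac{\mu}{\pi\sin\pi a}\,\frac{\sinh au}{\sinh u},\qquad
\lambda(u)=-\frac{\cosh au-\cosh(u/2)}{u\sinh u}.
\end{equation}
Note that $\lambda(0)=-\theta$ and $\mu\,\partial_\mu\lambda=-\varrho$. For
small $\mu$, Kac's theorem \cite{Kac} says that
\begin{equation}\label{kac}
\log\det(I-\mu W_\ell)=-\theta\ell+\int_0^\infty u\lambda(u)^2\,du+o(1).
\end{equation}
In the whole strip we have
\begin{equation}\label{LS}
|\log\det(I-\mu W_\ell)+\theta\ell|\le
\frac12\max_{0\le x\le1}\frac{|\mu|^2}{|1-\mu x|^2}\int_\R|u|k(u)^2\,du .
\end{equation}
This is the inequality
$|\tr(Pg(W)P-g(PWP))|\le\frac12\|g''\|_\infty\|(I-P)WP\|_2^2$ of \cite{LS},
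for a selfadjoint $W$ and an orthogonal projection $P$, with
$g(x)=\log(1-\mu x)$.

Let $G$ be the Barnes function. If $z_j>0$ and $\sum c_j=\sum c_jz_j=0$, its
integral representation gives
\begin{equation}\label{barnes}
\int_0^\infty\Big(\frac{\sum c_je^{-z_jx}}{(1-e^{-x})^2}
-\frac{e^{-x}}2\sum c_jz_j^2\Big)\frac{dx}x=-\sum c_j\log G(z_j).
\end{equation}
We also need the theorem of Levinson and Sj\"oberg \cite{Lev}.

\begin{theorem}\label{loglog}
Let $M\ge e$ be decreasing with $\int_0^{x_0}\log\log M(x)\,dx<\infty$. The
functions analytic in a rectangle $|x|<x_0$, $|y|<y_0$ that satisfy
$|f(x+iy)|\le M(|x|)$ are uniformly bounded on each compact subset.
\end{theorem}

Tracing the color of a space-time point back to time zero gives its
\emph{ancestral line}, which ends at its \emph{ancestor}. The lines are
coalescing random walks. The following facts are used only in Section
\ref{s7}. They hold when the steps are bounded, have mean zero and variance
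$\varsigma^2$, and generate $\Z$.
\begin{itemize}
\item[(V1)] The events that the origin is marked throughout given sets of
times are positively correlated (Harris; see \cite[Chapter II]{Lig}).
\item[(V2)] Two given distinct sites are both ancestors of points of
$\Z\times\{s\}$ with probability at most $C/s$. This combines the density
bound with Arratia's negative correlation inequality; see
\cite[Section 2]{NRS}.
\item[(V3)] If time is divided by $s$ and space by $\varsigma\sqrt s$, the set
of lines converges in law to the Brownian web as $s\to\infty$, in the
Hausdorff metric on compact sets of paths \cite{NRS}.
\item[(V4)] Paths of the web do not cross, and a fixed point almost surely
emits a single path. The starting points of the paths with a given endpoint
include the open region between two dual Brownian paths and lie in its closure
\cite{SSS}. The paths started at one time occupy, a time $v$ later, a set
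whose $n$-point densities are at most $(\pi v)^{-n/2}$ \cite{MRTZ}.
\end{itemize}

\section{Preliminary results for the chain on the half-line}\label{s3}

Consider the chain on $\{0,1,2,\dots\}$. We slow time down by a factor two, so
that a site copies each of its neighbors at rate $1/4$, and put $\tau=2t$. Let
$N\ge1$ be the number of ancestors of $\{0\}\times[0,\tau]$, and
\[
P_+=\E\,p^N,\qquad P_-=\E\,(1-p)^N .
\]
These are the probabilities that the origin is always marked or always
unmarked. They are entire in $p$, since $N-1$ is at most the number of updates
of the origin. On $\Z$, the two sides of a marked origin evolve independently
until it changes. Hence
\begin{equation}\label{square}
r_q(t)=q^2P_+^2 .
\end{equation}

Let $Z,Z'$ be independent reflecting walks started at $0$, and define
\[
c(s,s')=\E\sgn(Z'_{s'}-Z_s),\qquad f(s)=\Pp(Z_s=0).
\]
By the reflection principle, for $s\le s'$ the number $c(s,s')$ is the
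probability that $(0,s)$ and $(0,s')$ have different ancestors. At an
exponential time of rate $z$ the walk has a geometric law with ratio
$(J-1)/(J+1)$, where $J(z)=\sqrt{1+1/z}$. Thus the Laplace transforms are
\begin{equation}\label{lap}
zz'\,\hat c(z,z')=\frac{J(z')-J(z)}{J(z')+J(z)},\qquad
\frac{\hat f(z)}2=J(z)-1=\frac1\pi\int_0^1\frac{\gamma(y)\,dy}{z+y},
\end{equation}
with $\gamma(y)=\sqrt{(1-y)/y}$.

Let $K$ be the operator $Kg(s)=\frac12\int_0^\infty\partial_{s'}c(s,s')g(s')\,ds'$.
Since $c(s,0)=f(s)-1$ and $c(s,\infty)=1$, we have $K1=1-f/2$. We also write
$K$ in the variable $u=\log(1+s)$, and $L^2$ norms refer to $du$. Let $K_\ell$
be its truncation to $0\le s\le\tau$, that is, to $0\le u\le\ell$. Put
\[
D=\det(I-\mu K_\ell),\qquad \phi=(I-\mu K_\ell)^{-1}1 .
\]

\begin{lemma}\label{kernel}
We have $K(u,u')=k(u-u')+F(u,u')$, where $F$ and all its derivatives are
$O(e^{-(u+u')/2})$. In particular $F$ is of trace class on $L^2(0,\infty)$.
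\end{lemma}
\begin{proof}
By (\ref{lap}), $(\partial_{s'}-\partial_s)c=\frac12f(s)f(s')$. As $c$ vanishes
on the diagonal,
\[
c=\frac14\int_S^{S'}f(V-1)f(V'-1)\,dV,\qquad
S=e^u,\quad S'=e^{u'},\quad V'=S+S'-V .
\]
Let $u,u'$ have real parts at least $-1$ and imaginary parts in
$[-\frac12,\frac12]$. On the segment of integration,
$f(V-1)=2(\pi V)^{-1/2}(1+O(1/|V|))$ by (\ref{lap}). The main term gives
$\frac4\pi\arctan e^{(u'-u)/2}-1$. The error is at most
$C\int(|S|+|S'|)|VV'|^{-3/2}|dV|\le C|SS'|^{-1/2}$. Now apply Cauchy's
estimates.
\end{proof}

The next lemma and theorem are due, in a different form, to \cite{DHP}. We
give proofs based on the matrix $T_n(\sigma)$. Let $s_1<\dots<s_n$, and put
$X_i=1$ if the origin is marked at time $s_i$ and $X_i=-1$ otherwise. Put
$X_{n+1}=1$.

\begin{lemma}\label{wick}
If $\mathcal I\subset\{1,\dots,n+1\}$ has even size, then
$\E\prod_{i\in\mathcal I}X_i=\Pf(\E X_iX_j)_{i<j,\ i,j\in\mathcal I}$.
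\end{lemma}
\begin{proof}
The lines enter at the leftmost site one after another, so they are ordered by
their indices. Regard $n+1$ as a line at infinity. We use induction on
$|\mathcal I|$, allowing some lines to be under way already.

Run the lines independently until two of them meet, and replace each entry by
its conditional expectation. Every term of the Pfaffian is a product of
independent martingales, so the Pfaffian is a martingale up to the meeting.
The lines that meet have adjacent indices. Their common entry is $1$ and their
other entries agree. Thus they can be deleted from the Pfaffian, and also from
the product, and the induction hypothesis applies. If no meeting occurs, the
final entries are $m_im_j$, where $m_i=m$ for $i\le n$ and $m_{n+1}=1$. The
Pfaffian is then $\prod m_i$, which is the conditional mean of the product.
\end{proof}

\begin{theorem}\label{ident}
For all complex $p$ we have $P_+^2-P_-^2=mD$. If $D\ne0$, then also
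$P_+-P_-=m\phi(0)(P_++P_-)$.
\end{theorem}
\begin{proof}
By analyticity we may assume that $p<1$ is close to $1$. Take $n$ even and
equally spaced times with $s_1=0$, $s_n=\tau$. Let
\[
\Sigma=(\sgn(j-i))=-T_n(\sigma),\qquad C=(c(s_i,s_j)),\qquad A=\Sigma-\mu C .
\]
Then $A_{ij}=\E X_iX_j$ for $i<j$. By \cite[Proposition 3.4]{BE},
$\det\Sigma=1$, and $-\Sigma^{-1}$ has the entries $(-1)^{i+j-1}$ above the
diagonal. The expansion of the Pfaffian of a sum \cite[Lemma 4.2]{Ste}
therefore shows that $\Pf(A-\Sigma^{-1})$ is the sum of all principal
Pfaffians of $A$.

Apply this in size $n+2$, bordering $A$ by the columns $m\one$ and $0$. We use
Lemma \ref{wick}, a Schur complement, and $\Sigma((-1)^i)_i=\one$ to obtain
\begin{equation}\label{finite}
\E\prod_{i\le n}(1\pm X_i)=\Pf(A-\Sigma^{-1})
\big(1\pm m\one^T(I-A\Sigma)^{-1}\one\big).
\end{equation}
The square of the Pfaffian is $\det(I-A\Sigma)$.

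Let $U$ be the shift $(Ux)_i=x_{i+1}$ with $x_{n+1}=-x_1$. One checks that
$(I\pm\Sigma)^{-1}=\frac12(I-U^{\pm1})$. Hence $\det(I-\Sigma^2)=4^{n-1}$,
$\one^T(I-\Sigma^2)^{-1}=(\frac12,0,\dots,0,\frac12)$, and
\[
I-A\Sigma=(I-\mu K^{(n)})(I-\Sigma^2),\qquad
K^{(n)}_{ij}=\tfrac14(C_{i,j+1}-C_{i,j-1}),
\]
where $C_{i,0}=-C_{i,n}$ and $C_{i,n+1}=-C_{i,1}$. The matrices $K^{(n)}$ are
Riemann sums for
\[
K'g=K_\ell g-\tfrac14\big(g(\tau)-g(0)\big)b,\qquad
b=c(\cdot,0)+c(\cdot,\tau).
\]
As $\sum_j\max_i|K^{(n)}_{ij}|$ is bounded, we may let $n\to\infty$ in the
power series in $\mu$. With $\tilde\phi=(I-\mu K')^{-1}1$, (\ref{finite})
becomes
\[
2P_\pm=\det(I-\mu K')^{1/2}
\big(1\pm\tfrac m2(\tilde\phi(0)+\tilde\phi(\tau))\big).
\]

It remains to remove the term of rank one. For $g\in C^1[0,\tau]$ let
$\nu_g=g(\tau)\delta_\tau-g(0)\delta_0-g'\,ds$. This measure has total mass
zero, and $K_\ell g=\frac12\int c(\cdot,s')\,d\nu_g(s')$. Since $c$ is
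skewsymmetric,
\[
\int(I-\mu K_\ell)g\,d\nu_h+\int(I-\mu K_\ell)h\,d\nu_g
=g(\tau)h(\tau)-g(0)h(0).
\]
The choice $g=h=\phi$ gives $\phi(\tau)=\phi(0)$, both being close to $1$.
Hence $\tilde\phi=\phi$. The choice $g=\phi$, $h=(I-\mu K_\ell)^{-1}b$ gives
\[
\phi(0)(h(\tau)-h(0))=\int b\,d\nu_\phi=-\frac4\mu(\phi(0)-1).
\]
Thus $\det(I-\mu K')=D\,(1+\frac\mu4(h(\tau)-h(0)))=D/\phi(0)$, and both
assertions follow.
\end{proof}

In the scaling limit, with times in geometric progression, $A-\Sigma^{-1}$ is
a skewsymmetric Toeplitz matrix as in \cite{BE}. The quotient
$(P_++P_-)^2/D=1/\phi(0)$ corresponds to the quotient in their limit theorem.

\section{A limit theorem for a weighted Carleman operator}\label{s4}

In this section $\mu>0$ is small. Put $w(y)=\sqrt{1-y^2}$ and
$v_0=\sqrt{1-\mu^2}=\sin\pi a$. Let $\mathcal C$ be the operator on
$L^2((0,1),w\,dy)$ with kernel $1/(\pi(x+y))$. Its norm is at most one. Let
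$R_\pm(x,y)$ be the kernel of $(I\mp\mu\mathcal C)^{-1}-I$. We shall see that
$\mathcal C$ is essentially the Laplace transform of $K$.

\begin{theorem}\label{carleman}
As $\ep\to0$,
\[
\int_\ep^1w(y)R_+(y,y)\,dy=\varrho(0)\log\frac2\ep-\frac{a^2}{2v_0^2}+\frac18+o(1).
\]
\end{theorem}
\begin{proof}
We begin with a device from \cite{TW}. Let $F_\pm=(I\mp\mu\mathcal C)^{-1}1$.
The anticommutator of $\mathcal C$ with multiplication by $y$ has the constant
kernel $1/\pi$. Hence $yR_+(x,y)-xR_-(x,y)=\frac\mu\pi F_+(x)F_-(y)$.
Interchanging $x,y$ and eliminating $R_-$ gives
\begin{equation}\label{diag}
\frac{2\pi}\mu R_+(y,y)=\frac{F_+F_-}y+F_-'F_+-F_+'F_- .
\end{equation}

We find $F_\pm$ by an ansatz of the Daniele-Khrapkov type. Let
\[
v(z)^2=v_0^2+\mu^2z^2,\qquad \omega(z)=\sqrt{z^2-1}\sim z,\qquad
\sin\beta=\mu w,\qquad \sinh\eta=\mu y/v_0 .
\]
On $(-1,1)$ we take $v>0$, so that $v=\cos\beta=v_0\cosh\eta$. We always take
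$v(-z)=v(z)$. Define
\[
\vt(z)=\frac{v(z)}\pi\int_0^1\frac{\beta(y)\,dy}{v(y)(y+z)} .
\]
We claim that
\begin{equation}\label{odd}
\vt(-z)-\vt(z)=\arsinh\big(\mu v(\omega-z)/v_0\big).
\end{equation}
The argument of $\arsinh$ is uniformly small, and the right side has the
boundary values $-\eta\pm i\beta$ at $y\pm i0$. After division by $v$, both
sides are bounded and analytic off $[-1,1]$, vanish at infinity, and have the
same jump. This proves (\ref{odd}). It follows that
$\vt(-y\pm i0)=\vt(y)-\eta\mp i\beta$ for $0<y<1$, and that
$e^{-2\vt}\to v_0$ at infinity on the branch $v\sim\mu z$.

The function $\mathcal F=\cosh\vt+(v_0-\mu z)v^{-1}\sinh\vt$ is even in $v$,
hence analytic off $[-1,0]$. It equals $\sqrt{v_0}$ at infinity and is
$O(|z|^{1/2-a})$ at zero. By the boundary values just found,
\[
\mathcal F(-y+i0)-\mathcal F(-y-i0)=-2i\mu w(y)\mathcal F(y).
\]
Cauchy's formula gives $\mathcal F=\sqrt{v_0}+\mu\mathcal C\mathcal F$.
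Treating $-\mu$ in the same way, we get
\[
F_\pm=\frac{\cosh(\vt-\eta)\pm\sinh\vt}{\sqrt{v_0}\,\cosh\eta}.
\]
Put $\Lambda=2\vt-\eta$. Since $\eta'=\mu/v$, formula (\ref{diag}) becomes
\begin{equation}\label{diag2}
\frac{2\pi}\mu R_+(y,y)=\frac{v_0}{yv^2}-\frac{\Lambda'}v
-\frac\mu{v^2}\Big(\sinh\Lambda+\frac{v_0}v\cosh\Lambda\Big).
\end{equation}

The function
\[
\Xi(z)=\vt(z)+\vt(-z)=\frac{2v}\pi\int_{v_0}^1\frac{\arccos x}{x^2-v^2}\,dx
\]
has the boundary values $\Lambda\pm i\beta$ on $(0,1)$. Integrating by parts
and then differentiating, we find
\[
-\frac{\Lambda'}v=\frac{(2a-1)v_0}{yv^2}+\frac{2\mu y\artanh w}{\pi v^2w}.
\]
Let $L=\artanh\mu$. Two of the integrals we need are elementary:
\begin{equation}\label{two}
\int_\ep^1\frac{2av_0w}{yv^2}\,dy=\frac{2a}{v_0}\Big(\log\frac2\ep-\frac L\mu\Big)+o(1),
\qquad \int_0^1\frac{2\mu y\artanh w}{\pi v^2}\,dy=\frac{L^2}{\pi\mu}.
\end{equation}
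The third is $Y=\int_0^1\mu wv^{-2}(\sinh\Lambda+v_0v^{-1}\cosh\Lambda)\,dy$.
Consider
\[
H(z)=\mu\omega v^{-3}\big(\sinh\Xi+v_0v^{-1}\cosh\Xi\big).
\]
It is meromorphic off $[-1,1]$ and is $O(z^{-3})$ at infinity. Since
$\cos\beta=v$, the integral of its jump over $[-1,1]$ is $4iY$. Near its poles
$\pm iv_0/\mu$ we have $\Xi=\chi v+O(v^3)$ with $\chi=(2a-1)/v_0-2L/\pi$, so
\[
H=\mu\omega\big(v_0v^{-4}+(\chi+\tfrac12v_0\chi^2)v^{-2}\big)+O(1).
\]
The two residues of $\mu\omega v^{-2}$ add up to $1/(\mu v_0)$, and those of
$\mu\omega v^{-4}$ add up to $\mu/(2v_0^3)$. Therefore
\[
Y=\frac\pi{4\mu}\Big(\Big(\frac{2a}{v_0}-\frac{2L}\pi\Big)^2-1\Big).
\]
When we subtract $Y$ from the sum of the integrals (\ref{two}), all terms with
$L$ cancel. Since $\varrho(0)=\mu a/(\pi v_0)$, the theorem follows.
\end{proof}

\section{Asymptotics of the determinants for small $\mu$}\label{s5}

Define
\begin{align}
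\cE(a)={}&\exp\Big(\pi\int_{1/2}^a\frac{1-x^2-\frac34\sin^2\pi x}{\sin2\pi x}\,dx\Big)
\notag\\
&\times\frac{\prod_{j=2}^5G(\frac j4-\frac a2)\,G(\frac j4+\frac a2)}
{G(\frac14)G(\frac34)^2G(\frac54)
\big(G(\frac12)G(\frac32)G(1-a)G(1+a)\sin\pi a\big)^{1/2}} .\label{const}
\end{align}
The radicand has a double zero at $a=1$. We take its analytic square root that
is positive on $(0,1)$, and hence negative on $(1,\frac32)$. The numerator has
a simple zero at $a=1$, and the integrand is regular at $\frac12$ and $1$.
Thus $\cE$ is analytic and has no zeros in $0<\operatorname{Re}a<\frac32$. It
is positive for real $a$, and $\cE(\frac12)=1$.

\begin{proposition}\label{small}
Uniformly in a disk about $a=\frac12$,
\[
mDe^{\theta\ell}=\cE(a)+O(e^{-\ell/2}),\qquad m\phi(0)\to1
\qquad(\ell\to\infty).
\]
\end{proposition}
\begin{proof}
\emph{Existence of the limit.} Expand $\log D=-\sum\mu^n\tr K_\ell^n/n$, and
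extend $K$ by zero to $\R^2$. For a cycle $u_1,\dots,u_n,u_{n+1}=u_1$ with
maximum $u^*$, Lemma \ref{kernel} gives
\[
\Big|\prod K(u_j,u_{j+1})-\prod k(u_j-u_{j+1})\Big|
\le C^ne^{-u^*/2}\prod e^{-|u_j-u_{j+1}|/4}.
\]
The trace is the integral over $u_1\le\ell$ minus the integral over
$u_1\le\ell<u^*$. Up to errors $O(C^ne^{-\ell/2})$, the first equals
$\ell k^{*n}(0)+B_n$ with a constant $B_n=O(C^n)$, and in the second we may
replace $K$ by $k$. For $W_\ell$, each of the two endpoints produces this
second term. Hence by (\ref{kac}),
\begin{equation}\label{edge}
\log D=-\theta\ell+\frac12\int_0^\infty u\lambda^2\,du
-\sum\frac{\mu^n}nB_n+O(e^{-\ell/2}).
\end{equation}

\emph{The quotient.} Let $p<1$ be close to $1$. Since
$P_-\le\frac{1-p}pP_+$, Theorem \ref{ident} and (\ref{edge}) show that
$P_+^2$ is of exact order $e^{-\theta\ell}$. For a slightly smaller $p'$ we
then have $P_-(p)\le P_+(p')=o(P_+(p))$. Hence $m\phi(0)\to1$. On the other
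hand,
\begin{equation}\label{psi}
\psi_\ell:=1-m^2\phi=\mu(I-\mu K_\ell)^{-1}(1-K_\ell1)\ \to\
\psi:=\tfrac\mu2(I-\mu K)^{-1}f
\end{equation}
pointwise, by the Neumann series. Thus $\psi(0)=1-m$. By analyticity this
holds in a disk, which proves the second assertion.

\emph{The constant.} Add an atom to $K$ by putting
$\tilde K(s,ds')=K(s,s')\,ds'+\frac12f(s)\delta_0(ds')$. This multiplies the
determinant by a factor that tends to $1-\psi(0)=m$. The proof of (\ref{edge})
applies to $\tilde K$ as well, with constants $\tilde B_n$. With
$B(\mu)=\sum\mu^n\tilde B_n$ we get
\begin{equation}\label{edge2}
\lim\log(mDe^{\theta\ell})=\frac12\int_0^\infty u\lambda^2\,du
-\int_0^\mu B(\mu')\frac{d\mu'}{\mu'} .
\end{equation}
It suffices to find $B$ for $\mu>0$. Write $e_x(s)=e^{-xs}$, let traces mean
integrals over the diagonal, and let $C_E$ be Euler's constant. Integration by
parts gives, as $\ep\to0$,
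\begin{equation}\label{abel}
\mathcal T(\ep):=\sum_{n\ge1}\mu^n\tr(e_\ep\tilde K^n)
=\varrho(0)\Big(\log\frac1\ep-C_E\Big)+B+o(1).
\end{equation}

The distribution function of $\tilde K(s,\cdot)$ is $\frac12(1+c(s,\cdot))$.
By (\ref{lap}), the Laplace transform of $\tilde Ke_x$ is therefore
$xJ(x)(J(x)-J(z))/(z-x)$. This means that
\[
\tilde Ke_x=\frac1\pi\int_0^1\gamma(y)\frac{\sqrt{x(1+x)}}{x+y}\,e_y\,dy .
\]
Equivalently,
$\tilde K(s,\cdot)=\frac1\pi\int_0^1\gamma(y)e_y(s)\kappa_y\,dy$ with
$\kappa_y=(\delta_0+\frac12f)*(\delta_0-ye_y)$. The measure
$\kappa_y-\delta_0$ has a uniformly bounded density, so we may use Fubini's
theorem in the traces. Since $\gamma(y)\sqrt{y(1+y)}=w(y)$, we obtain
\[
\mathcal T(\ep)=\int_0^1\sqrt{(1-y)(1+y+\ep)}\;Q(y,y+\ep)\frac{dy}y,\qquad
Q(y,x)=\sqrt{xy}\,R_+(y,x).
\]

Now $\sqrt{xy}/(\pi(x+y))=k(\log(x/y))$. The Neumann series shows that
$0\le Q\le\varrho(\log(x/y))$ and $|x\partial_xQ|\le Q/2$. It also shows that
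$Q$ tends to $\varrho(\log(x/y))$ when $x,y\to0$ with a fixed ratio. We scale
$y$ by $\ep$ and use dominated convergence:
\begin{align*}
\mathcal T(\ep)-\int_\ep^1wR_+(y,y)\,dy&\to
\int_0^\infty\big(\varrho(\log(1+1/y))-\varrho(0)1_{y>1}\big)\frac{dy}y\\
&=\int_0^\infty\Big(\frac{\varrho(u)}{1-e^{-u}}
-\varrho(0)\frac{e^{-u}}u\Big)du-C_E\varrho(0).
\end{align*}
Comparing with (\ref{abel}) and Theorem \ref{carleman}, we find
\[
B=\frac18-\frac{a^2}{2\sin^2\pi a}+\int_0^\infty
\Big(\frac{\varrho(u)}{1-e^{-u}}-\varrho(0)\frac{e^{-2u}}u\Big)du .
\]

Recall that $\mu\partial_\mu\lambda=-\varrho$ and
$d\mu/\mu=-\pi\tan\pi a\,da$. With $\Delta(u)=\cosh au-\cosh(u/2)$, the limit
(\ref{edge2}) equals
\[
\int_{1/2}^a\Big(\frac\pi8\tan\pi x-\frac{\pi x^2}{\sin2\pi x}\Big)dx
+\int_0^\infty\Big(\frac{\Delta(\Delta-1-e^u)}{2\sinh^2u}
+\theta e^{-2u}\Big)\frac{du}u .
\]
The first integral gives the exponential in (\ref{const}) together with the
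factor $(\sin\pi a)^{-1/2}$. In the second we put $x=2u$ and expand the
numerator into exponentials. Then (\ref{barnes}) gives the $G$-functions in
(\ref{const}).
\end{proof}

\section{Asymptotics of the persistence probability for the Potts chain}\label{s6}

We now extend the range of the parameter. Because of Theorem \ref{loglog}, very
crude estimates near the line $\operatorname{Re}a=1$ are sufficient.

\begin{proposition}\label{bounded}
The entire functions $\Phi_\ell(a)=P_+^2e^{\theta\ell}$, $\ell\ge1$, are
locally uniformly bounded in $\frac12<\operatorname{Re}a<\frac32$. On some
disk in this strip, $\Phi_\ell=\cE+O(e^{-c\ell})$ with $c>0$.
\end{proposition}
\begin{proof}
Fix $H>0$. Let $\frac12\le\operatorname{Re}a<1$ and
$|\operatorname{Im}a|\le H$, and put $\delta=1-\operatorname{Re}a$. Constants
$c,C$ are positive and do not depend on $a$ or $\ell$. The letter $M$ stands
for any bound of the form $\exp(C\delta^{-4})$.

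\emph{The determinant.} The real parts of $m$ and $1/m$ are at least
$c\delta$. So for $0\le x\le1$,
\[
|1-\mu x|=|m|\,|(1-x)/m+mx|\ge c\delta^2 .
\]
We have $D=\det(I-\mu W_\ell)\det(I+A_\ell)$, where
$A_\ell=-\mu(I-\mu W_\ell)^{-1}F_\ell$ and $F_\ell$ is the truncation of $F$.
The trace norm of $A_\ell$ is at most $C\delta^{-2}$. With (\ref{LS}) this
gives $|De^{\theta\ell}|\le M$.

The same bound holds throughout the rectangle
$\frac14<\operatorname{Re}a'<1-\delta/2$, $|\operatorname{Im}a'|<H+1$. In this
rectangle, the disk of Proposition \ref{small} has harmonic measure at least
$c\delta$ seen from $a$. The two-constants theorem yields
\begin{equation}\label{Dlim}
|mDe^{\theta\ell}-\cE(a)|\le Me^{-c\delta\ell}.
\end{equation}

Assume now that $\ell\ge C_0\delta^{-5}$ with $C_0$ large. Since $\cE$ has no
zeros, (\ref{Dlim}) and (\ref{LS}) give $|\det(I+A_\ell)|\ge1/M$. From
$\|(I+A)^{-1}\|\le e^{\|A\|_1}/|\det(I+A)|$ we conclude that
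\[
\|(I-\mu K_\ell)^{-1}\|\le M .
\]
The same is true for $K$, because $A_\ell$ converges in trace norm. In
particular $\psi$ in (\ref{psi}) continues analytically, and $\psi(0)=1-m$.

\emph{The quotient.} Let in addition $\delta\le\delta_0$, where
$\delta_0<\frac12$ is fixed. The function $1-K_\ell1=f/2+K1_{(\ell,\infty)}$
is bounded in $L^2(0,\ell)$, so $\|\psi_\ell\|_2\le M$. Extend $\psi_\ell$ by
zero. Then $d=(I-\mu K)(\psi_\ell-\psi)$ equals $\mu K1_{(\ell,\infty)}$ for
$u\le\ell$ and $-\mu K\psi_\ell-\mu f/2$ for $u>\ell$. Hence
$|d(u)|\le Me^{-|u-\ell|/2}$, and
\[
\psi_\ell(0)-\psi(0)=d(0)+\int_0^\infty g(u)d(u)\,du,\qquad
g=\mu(I-\mu K^T)^{-1}K(0,\cdot).
\]
Here $\|g\|_2\le M$. Extend $g$ by zero to $\R$ and let $h=g-\mu k*g$. By
Lemma \ref{kernel}, $|h(u)|\le Me^{-|u|/2}$. We have $g=h+\varrho*h$, and
$|\varrho(u)|\le C\delta^{-1}e^{-\delta|u|}$ by (\ref{rho}). Thus
$|g(u)|\le Me^{-\delta u}$. Since $\psi_\ell(0)-\psi(0)=m(1-m\phi(0))$, it
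follows that
\begin{equation}\label{philim}
|1-m\phi(0)|\le Me^{-\delta\ell}\le\tfrac12 .
\end{equation}

\emph{Crossing the line.} By Theorem \ref{ident},
\[
P_\pm^2=mD\,\frac{(1\pm m\phi(0))^2}{4m\phi(0)} .
\]
The substitution $a\mapsto2-a$ interchanges $P_+$ and $P_-$, and
$\theta(2-a)=\theta(a)+2(1-a)$. So (\ref{Dlim}) and (\ref{philim}) give
$|\Phi_\ell(a)|\le M$ and $|\Phi_\ell(2-a)|\le M$. They also give the second
assertion, on a disk about $a=\frac34$.

It remains to treat $\ell<C_0\delta^{-5}$. Let $|p|\le p_0$ with $p_0>1$. Then
$|P_+(p)|\le P_+(p_0)$ and $|P_-(p_0)|\le(1-1/p_0)P_+(p_0)$. Since
$\|K_\ell\|_1\le C\ell$, Theorem \ref{ident} at $p_0$ shows that
$|P_+(p)|\le e^{C\ell}$. Altogether, for all $\ell\ge1$,
\[
|\Phi_\ell(a)|\le\exp\big(C|1-\operatorname{Re}a|^{-5}\big)\qquad
(|1-\operatorname{Re}a|\le\delta_0,\ |\operatorname{Im}a|\le H).
\]
Theorem \ref{loglog} completes the proof.
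\end{proof}

\begin{theorem}\label{main}
Let $q>1$, let $a$ and $\theta$ be given by {\rm(\ref{theta})}, and let $\cE$
be the constant {\rm(\ref{const})}. There is a $c>0$ such that
\[
r_q(t)=q^2\,\cE(a)\,(2t)^{-\theta}\big(1+O(t^{-c})\big)\qquad(t\to\infty).
\]
The estimate is uniform for $q$ in compact subsets of $(1,\infty)$.
\end{theorem}
\begin{proof}
By Proposition \ref{bounded} and the two-constants theorem, $\Phi_\ell-\cE$ is
exponentially small in $\ell$ on every compact subset of the strip. Now use
(\ref{square}) and $e^\ell=1+2t$.
\end{proof}

For $q=2$ we have $a=1$. Since $\int_0^\pi y(\pi-y)\,dy/\sin y=7\zeta(3)$, the
exponent in (\ref{const}) is $-7\zeta(3)/(8\pi^2)$. The remaining factor is
$\Gamma(\frac34)(G(\frac12)G(\frac32))^{1/2}/(2\sqrt\pi)$, and
$G(\frac12)G(\frac32)=2^{1/12}e^{3\zeta'(-1)}$. This gives (\ref{ising}).

We remark that the formula can be tested at $q=\infty$. There the persistence
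probability is exactly $f(2t)^2\sim2/(\pi t)$, and a direct evaluation of
(\ref{const}) gives $q^22^{-\theta}\cE(a)\to2/\pi$ as $a\to\frac32$.

\section{Asymptotics of the persistence probability for voter models of finite range}\label{s7}

Now let each site $x$ copy, at rate one, the site $x+y$. The law of $y$ has
mean zero, variance $\varsigma^2$, and a finite support that generates $\Z$.
The sites are again marked independently with probability $p=1/q$. Let $O_t$
be the time in $[0,t]$ during which the origin is unmarked. The case $h=0$ of
the next theorem is the universality of the persistence exponent.

\begin{theorem}\label{univ}
Let $q>1$ and let $\theta$ be given by {\rm(\ref{theta})}. If $h=h(t)\ge0$ and
$t/(1+h)\to\infty$, then
\[
\Pp(O_t\le h)=\Big(\frac t{1+h}\Big)^{-\theta+o(1)} .
\]
\end{theorem}
\begin{proof}
We show that $\log\Pp(O_t\le h)/\log(t/(1+h))$ has a limit that depends only
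on $p$. Theorem \ref{main} then identifies it.

Let the Brownian web run down to time zero. Let $\cN_T$ be the number of
endpoints of paths from $\{0\}\times[1,T]$, and write
$\E p^{\cN_T}=T^{-\theta_T}$. Almost surely each of these endpoints is reached
from an open interval of starting times. Indeed, the dual paths in (V4) have
no local extremum on the time axis, do not meet on it, and are not on it at
the times $1$ and $T$.

Take a coupling in which the convergence (V3) is almost sure. Lines from
$\{0\}\times[s,Ts]$ then end close to the $\cN_T$ endpoints. By (V2), the
probability that two distinct ancestors of $\Z\times\{s\}$ in
$[-R\sqrt s,R\sqrt s]$ are within $\ep\sqrt s$ of each other is $O(R\ep)$. So
lines that end close to the same point have the same ancestor with probability
tending to one. In particular, the number $N[s,Ts]$ of ancestors of
$\{0\}\times[s,Ts]$ converges in law to $\cN_T$.

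\emph{Lower bound.} Let $s_j=(1+h)T^j$. If the origin is marked throughout
$[h,t]$, then $O_t\le h$. Hence by (V1),
\[
\Pp(O_t\le h)\ge pe^{-1}\prod_{j\ge0,\ s_j<t}\E p^{N[s_j,Ts_j]} .
\]
The factors are bounded away from zero and tend to $T^{-\theta_T}$ as
$s_j\to\infty$. So the lower limit is at least $-\inf_T\theta_T$.

\emph{Upper bound.} Let $T$ be large and $S=T\log^4T$. Let $\mathcal B_s$ be
the box $[-\varsigma\sqrt s,\varsigma\sqrt s]\times[0,s/2]$. Consider the
lines from $\{0\}\times[s,Ts]$ that stay in
$\mathcal B_{Ss}\setminus\mathcal B_s$. For $\kappa>0$, let $N'_s$ be the
number of ancestors reached by such lines from a set of starting times of
measure greater than $\kappa s$.

Take $s_j=(1+h)S^j/\kappa$. If $O_t\le h$ and $Ts_j\le t$, then all ancestors
counted by $N'_{s_j}$ are marked. Different $j$ involve disjoint regions of
space-time. The counts are therefore independent and the ancestors distinct,
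so that
\begin{equation}\label{product}
\Pp(O_t\le h)\le\prod_{j\ge0,\ Ts_j\le t}\E p^{N'_{s_j}} .
\end{equation}

Let $\cN_T'$ be the number of endpoints of those web paths from rational
points of $\{0\}\times(1,T)$ that avoid
$\mathcal B=[-1,1]\times[0,\frac12]$ and stay in $|x|<\sqrt S$. These are open
conditions. As a rational point emits a single path, all lines started near it
are close to that path. Hence
\[
\limsup_{\kappa\to0}\ \limsup_{s\to\infty}\ \E p^{N'_s}\le\E p^{\cN_T'} .
\]
By (\ref{product}), the upper limit is at most $\log\E p^{\cN_T'}/\log S$.

Finally we compare $\cN_T'$ with $\cN_T$. Outside an event of probability
$O(e^{-c\log^4T})$, the paths from $(\pm\frac12\sqrt S,T)$ confine all paths
from the segment to $|x|<\sqrt S$. Let $L\ge2$ be the least integer such that
the paths from $(\pm L,\frac12)$ avoid $\mathcal B$. Then
$\Pp(L\ge l)\le Ce^{-cl^2}$. Let $Z_l$ be the number of points in $[-l,l]$
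occupied at time $\frac12$ by paths started at time $1$. A path from the
segment that hits $\mathcal B$ passes through one of the $Z_L$ points. So
$\cN_T\le\cN_T'+Z_L$ outside the exceptional event.

By (V4), $\E z^{Z_l}\le e^{Czl}$ for $z\ge1$. By the Cauchy-Schwarz
inequality, $Z_L$ has all exponential moments. H\"older's inequality now
gives, for every $\ep\in(0,1)$,
\[
\E p^{\cN_T'}\le C_\ep T^{-(1-\ep)\theta_T}+Ce^{-c\log^4T}.
\]
Letting $T\to\infty$ and $\ep\to0$, we see that the upper limit is at most
$-\limsup_T\theta_T\le-\inf_T\theta_T$. Thus the limit exists and equals
$-\inf_T\theta_T$.
\end{proof}

Cox and Griffeath \cite{CG} showed that in one dimension $O_t/t$ has a
nondegenerate limit law. By Theorem \ref{univ}, this law gives the interval
$[0,\ep]$ the mass $\ep^{\theta+o(1)}$ as $\ep\to0$. For the Ising chain, this
exponent was predicted in \cite{DG}.

Theorem \ref{univ} determines only the exponent. In view of Theorem
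\ref{main} we expect the following, which we have not proved.

\begin{conjecture}
For every voter model of this section and every $q>1$, the quantity
$t^\theta\,\Pp(O_t=0)$ converges to a finite positive limit.
\end{conjecture}

\end{document}
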